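\documentclass[12pt,leqno]{amsart}

\usepackage[top=0.9in,text={5.85in,9.3in},left=1.325in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\Lambda}
\newcommand{\Hrd}{\Gamma}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Rx}{\mathsf{R}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SD}{\mathbb{S}}
\newcommand{\MD}{\mathbb{D}}
\newcommand{\Tw}{\mathbb{T}}
\newcommand{\Dcat}{\mathcal{D}}
\newcommand{\Scat}{\mathcal{S}}
\newcommand{\Ucat}{\mathcal{U}}
\newcommand{\Vcat}{\mathcal{V}}
\newcommand{\AG}{\mathcal{AG}}
\newcommand{\pc}{\mathsf{p}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dfd}{\mathrm{D}^{\mathrm{b}}_{\mathsf{fd}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
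\newcommand{\perfd}{\mathsf{per}_{\mathsf{fd}}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}_{\A}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Md}{\mathsf{Mod}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\tria}{\mathsf{tria}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Derived invariants via blocks and slopes]{Derived invariants of gentle orders\\ via blocks and slopes}
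\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnedin proved that derived equivalent gentle orders share their Avella-Alaminos--Gei\ss{} invariants, the number of permitted cycles and the bicolorability parameter. We give a short proof of this theorem, valid for arbitrary triangle equivalences. Each invariant of first type is read off from one block of a category generated by simple modules, so exceptional cycles need not be classified. The same preparations lead to brief proofs of Gnedin's results on the derived Nakayama functor, fractionally Calabi--Yau objects and exceptional cycles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The derived equivalence problem for finite-dimensional gentle algebras was solved in several steps. Avella-Alaminos and Gei\ss{} \cite{AG} extracted a multiset of pairs of integers from the quiver and proved its derived invariance. Lekili and Polishchuk \cite{LP} expressed these pairs through the boundary components of a graded surface, and complete systems of invariants were found in \cite{APS,Op}. For Brauer graph algebras, related invariants go back to Antipov, see \cite{AZ}.

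Gentle orders are the completed gentle algebras in which each arrow lies on a cycle without relations. They are infinite-dimensional and may have infinite global dimension. Their derived invariants were established by Gnedin \cite{Gn}, building on joint work with Iyengar and Krause \cite{GIK}. We give simpler proofs of the three theorems in the introduction of \cite{Gn}, above all of the invariance theorem, which is Theorem~\ref{thm:C} below.

Let $\A$ be a gentle order, ring-indecomposable as in \cite{Gn}. We write $\nu$ for the derived Nakayama functor on $\Dcat_\A=\D^-(\md\A)$.

\begin{introthm}[Theorem~\ref{thm:factor}]\label{thm:A}
There is an isomorphism $\nu\cong\xi^*\circ\Tw_b\circ\dots\circ\Tw_1$ with pairwise commuting factors. Here $\xi$ is an involution of $\A$, and each $\Tw_a$ is a standard auto-equivalence, the dual twist along an exceptional cycle of simple modules.
\end{introthm}

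Let $e\in\A$ be the sum of the idempotents at the crossing vertices. It defines two subcategories of $\Dcat_\A$, the aisle $\Ucat_\A=\mathsf{K}^-(\add\A e)$ and the coaisle $\Vcat_\A$ of complexes whose homology is annihilated by $e$.

\begin{introthm}[Propositions~\ref{prp:CY} and~\ref{prp:exc}]\label{thm:B}
The following holds in $\Dcat_\A$.
\begin{enumerate}
\item Each fractionally Calabi--Yau object lies in $\Ucat_\A$ or in $\Vcat_\A$. It lies in $\Vcat_\A$ if it is not $\nu$-periodic. Unless $\A$ is hereditary, $\Ucat_\A$ consists precisely of the $\nu$-periodic objects.
\item The members of exceptional cycles are the shifts of the simple modules in $\Vcat_\A$, together with the objects of $\Ucat_\A$ which are $1$-spherical or belong to an exceptional $2$-cycle.
\end{enumerate}
\end{introthm}

The exception for hereditary orders is not stated in \cite{Gn}, but it is necessary, see Remark~\ref{rmk:hered}.

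\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:C}
Let $\Phi\colon\D(\Md\A)\to\D(\Md\A')$ be a triangle equivalence between the derived categories of two ring-indecomposable gentle orders.
\begin{enumerate}
\item $\Phi$ restricts to equivalences $\Ucat_\A\to\Ucat_{\A'}$ and $\Vcat_\A\to\Vcat_{\A'}$.
\item The multisets of AG-invariants of both types, the number of permitted cycles and the bicolorability parameter agree for $\A$ and $\A'$.
\end{enumerate}
\end{introthm}

To our knowledge, \cite{Gn} contains the only earlier proof of Theorem~\ref{thm:C}. It passes through Theorem~\ref{thm:A}, a triangle involving $\nu^2$, a description of the extensions of two sums of shifted simple modules, and the classification of exceptional cycles. The rank of the Cartan matrix is computed separately, and the canonical bimodule and the singularity category are taken from \cite{GIK}.

Our proof of Theorem~\ref{thm:C} uses neither Theorem~\ref{thm:A} nor Theorem~\ref{thm:B}. The simple modules in $\Vcat_\A$ generate a triangulated category with one block for each AG-invariant $(m,n)$ of first type. The number $n$ is the rank of the Grothendieck group of the block. The ratio $m/n$ is the slope of any fractionally Calabi--Yau object in it. So it suffices to follow blocks under $\Phi$, and we never determine the image of a simple module. The number of permitted cycles and the bicolorability parameter both come from one group of additive functions.

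No result of \cite{Gn} or \cite{GIK} is assumed. Beyond textbook facts, we quote the tilting theorem and a formula of Keller and Vossieck. The definitions, the ideals behind Theorem~\ref{thm:A}, the periodicity argument in Lemma~\ref{lem:slope} and the use of the singularity category follow \cite{Gn}. Other sources are named where they enter.

Section~\ref{sec:prelim} contains generalities on orders, and Section~\ref{sec:quiver} describes gentle orders and their invariants. Section~\ref{sec:nak} computes the Nakayama functor and ends with Theorem~\ref{thm:A}. Theorem~\ref{thm:C} and the first part of Theorem~\ref{thm:B} are proved in Section~\ref{sec:invar}. Section~\ref{sec:exc} treats exceptional cycles.

\section{Preliminaries on orders and Serre duality}\label{sec:prelim}

\subsubsection*{Conventions}
We fix a field $\kk$, the ring $\Rx=\kk[[x]]$ and its field of fractions $\KK$. We work with left modules and grade complexes homologically, so $M[r]$ sits in degree $r$. Undecorated $\Hom$ and $\End$ refer to the derived category. Equivalences are exact, but need not be linear over $\kk$ or $\Rx$. We write $\tria(-)$ for the triangulated subcategory generated by a set of objects.

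In this section, $\A$ and $\A'$ are \emph{orders}, that is, $\Rx$-algebras which are free of finite rank over $\Rx$. A \emph{lattice} is a finitely generated module which is free over $\Rx$. Orders are Noetherian and semiperfect. Hence each object of $\Dcat_\A$ has a \emph{minimal model}, a right-bounded complex of finitely generated projective modules whose differentials map into the radical.

Let $\per\A$ be the category of perfect complexes and $\Dfd(\A)$ that of complexes with finite-dimensional total homology. We set
\[
\perfd(\A)=\per\A\cap\Dfd(\A),\qquad \Dsg(\A)=\Db(\md\A)/\per\A .
\]

\subsection{Derived Morita theory}
These are the two results that we quote.

\begin{thm}[{\cite[8.1.4]{Ke}}]\label{thm:tilt}
Let $M$ be a $\A$-bimodule which is perfect as a left module and generates $\per\A$ as a thick subcategory. Assume that $\Ext^r_\A(M,M)=0$ for $r>0$ and that right multiplication $\A^{\mathrm{op}}\to\End_\A(M)$ is bijective. Then $M\lotimes-$ is an auto-equivalence of $\D(\Md\A)$.
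\end{thm}

\begin{thm}[{\cite{KV}, \cite[Corollary~3.9]{Be}}]\label{thm:KV}
For $M,N\in\md\A$ one has
\[
\Hom_{\Dsg(\A)}(M,N)\cong\varinjlim_r\,\underline{\Hom}_\A(\Omega^rM,\Omega^rN),
\]
where $\Omega$ is the syzygy functor on the category of modules modulo projectives.
\end{thm}

The next lemma is standard, compare \cite{Ri}.

\begin{lem}\label{lem:restrict}
An equivalence $\Phi\colon\D(\Md\A)\to\D(\Md\A')$ identifies the categories $\per\A$, $\Dcat_\A$, $\Db(\md\A)$ and $\Dfd(\A)$ with their counterparts over $\A'$.
\end{lem}

\begin{proof}
The perfect complexes are the compact objects, so they are preserved. Thus $T=\Phi^{-1}(\A')$ is perfect, and $H_r(\Phi X)\cong\Hom(T[r],X)$ as modules over $\A'\cong\End(T)^{\mathrm{op}}$. For $X\in\Dcat_\A$, the right-hand side is finitely generated over $\Rx$ and vanishes for $r\ll0$. It vanishes for $r\gg0$ if $X$ is bounded, and has finite length over $\Rx$ if $X\in\Dfd(\A)$. Since $\Rx$ acts through $\End(T)$, the same finiteness properties hold over $\A'$. The argument also applies to $\Phi^{-1}$.
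\end{proof}

\subsection{Serre duality}
We set
\[
\omega=\Hom_\Rx(\A,\Rx),\qquad \nu=\omega\lotimes-,\qquad \SD=\nu\circ[1].
\]
The following is a consequence of the duality of Iyama and Reiten \cite[Theorem~3.7]{IR}, whose proof we include.

\begin{lem}\label{lem:serre}
Let $X\in\perfd(\A)$ and let $f\colon X\to Y$ be a non-zero morphism in $\D(\Md\A)$. Then the map
\[
\Hom(Y,\SD X)\longrightarrow\Hom(X,\SD X),\qquad a\longmapsto af,
\]
is non-zero. It is surjective if $\End(X)$ is a field.
\end{lem}

\begin{proof}
Let $\MD=\Hom_\Rx(-,\KK/\Rx)$, an exact faithful functor. Take $X$ minimal and put $X^*=\Hom_\A(X,\A)$. Then $\nu X\cong\Hom_\Rx(X^*,\Rx)$. As $\KK\otimes_\Rx X$ is contractible, $\Hom_\Rx(X^*,\KK)$ is acyclic. Hence $\SD X\cong\MD X^*$, which is a bounded complex of injective modules. Adjunction gives
\[
\Hom(Y,\SD X)\cong\MD H_0(X^*\otimes_\A Y)\cong\MD\Hom(X,Y),
\]
naturally in $Y$. So the map in question is dual to the map $\End(X)\to\Hom(X,Y)$, $a\mapsto fa$. The latter is non-zero, and it is injective if $\End(X)$ is a field.
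\end{proof}

From now on we assume that $\nu$ is an equivalence for both orders. For gentle orders this will be checked in Proposition~\ref{prp:omega}. The next argument is the usual uniqueness proof for Auslander--Reiten triangles, compare \cite{RV}. It is the reason why $\Phi$ need not be linear.

\begin{lem}\label{lem:commute}
Let $\Phi$ be as in Lemma~\ref{lem:restrict}. If $X\in\perfd(\A)$ and $\End(X)$ is a field, then $\Phi\SD X\cong\SD\Phi X$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:serre} there are non-zero morphisms $g\colon X\to\SD X$ and $g'\colon\Phi X\to\SD\Phi X$, and each of them factors through every non-zero morphism with the same source. Hence $g'=a\,\Phi(g)$ and $\Phi(g)=b\,g'$ for some $a$ and $b$. Then $ab$ and $ba$ are non-zero elements of the fields $\End(\SD\Phi X)$ and $\End(\Phi\SD X)$. So $a$ is invertible.
\end{proof}

\subsection{Calabi--Yau objects and exceptional cycles}
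Let $(m,n)\neq(0,0)$ be a pair of integers with $n\ge0$. A non-zero object $X\in\Dcat_\A$ is \emph{$(m,n)$-Calabi--Yau} if $\SD^nX\cong X[m]$, or equivalently $\nu^nX\cong X[m-n]$. We then call $X$ \emph{fractionally Calabi--Yau} of \emph{slope} $m/n$. An object $X$ is \emph{$\nu$-periodic} if $\nu^nX\cong X$ for some $n>0$.

Exceptional cycles \cite{BPP} are formed in a Hom-finite category with a Serre functor, here in $\perfd(\A)$. We use the formulation of \cite{Gn}.

\begin{dfn}\label{dfn:exc}
A sequence $(X=E_1,E_2,\dots,E_n)$ in $\perfd(\A)$ is an \emph{exceptional $n$-cycle} if $\SD E_q$ is isomorphic to a shift of $E_{q+1}$ for all $q\in\Z/n$, and the space
\[
W=\bigoplus_{q=0}^{n-1}\bigoplus_{r\in\Z}\Hom(X,\SD^qX[r])
\]
has dimension two. If $n=1$ and $\SD X\cong X[1]$, then $X$ is called \emph{$1$-spherical}.
\end{dfn}

\section{Quivers and lattices of gentle orders}\label{sec:quiver}

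\subsection{Combinatorial invariants}
Let $Q=(Q_0,Q_1,s,t)$ be a finite connected quiver, with paths composed from right to left. Assume that $Q_0=Q_0^t\sqcup Q_0^c$ consists of vertices of two kinds.
\begin{itemize}
\item A \emph{transition vertex} $j\in Q_0^t$ has one incoming and one outgoing arrow.
\item A \emph{crossing vertex} $i\in Q_0^c$ has two incoming arrows $\alpha_1,\alpha_2$ and two outgoing arrows $\beta_1,\beta_2$. It carries the relations $\beta_1\alpha_1$ and $\beta_2\alpha_2$.
\end{itemize}
Let $I$ be the ideal generated by these relations. The completion $\A$ of $\kk Q/I$ at the arrow ideal is a ring-indecomposable \emph{gentle order}.

We define two permutations $\sigma$ and $\phi$ of $Q_1$. Let $\sigma(\alpha)$ be the arrow starting at $t(\alpha)$ with $\sigma(\alpha)\alpha\notin I$. If $t(\alpha)\in Q_0^c$, let $\phi(\alpha)$ be the other arrow starting there. Otherwise, let $\phi(\alpha)=\sigma(\alpha)$. The invariants of \cite{Gn} are as follows.
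\begin{itemize}
\item The $\sigma$-orbits are the \emph{permitted cycles} up to rotation. Their number is $\pc_\A$.
\item A \emph{bicoloring} is a $\sigma$-invariant map $Q_1\to\{\pm1\}$ which takes different values on the two arrows leaving any crossing vertex. Equivalently, two consecutive arrows have different colors exactly if their product lies in $I$. We set $\bc_\A=1$ if there is a bicoloring, and $\bc_\A=0$ otherwise.
\item A $\phi$-orbit with $m$ arrows, $n$ of which start at transition vertices, has the \emph{AG-invariant} $(m,n)$. The pairs with $n>0$ form the multiset $\AG_1(\A)$, and those with $n=0$ form $\AG_2(\A)$. Orbits with $n=0$ are called \emph{forbidden cycles}.
\end{itemize}

For $j\in Q_0^t$, let $\beta_1$ be the arrow starting at $j$, and put $\beta_{r+1}=\phi(\beta_r)$. Let $\ell(j)$ be the least $\ell\geq1$ with $t(\beta_\ell)\in Q_0^t$, and call this vertex $\kappa(j)$. Then $\kappa$ is a permutation of $Q_0^t$, and its orbits correspond to the $\phi$-orbits with $n>0$. The $\kappa$-orbit $O$ of $j$ has the AG-invariant $(m(j),n(j))$ given by
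\[
m(j)=\sum_{i\in O}\ell(i),\qquad n(j)=|O| .
\]

\subsection{The hereditary overorder}
Consider the quiver with vertex set $Q_1$ and one arrow from $\alpha$ to $\sigma(\alpha)$, again called $\alpha$, for each $\alpha\in Q_1$. It is a disjoint union of $\pc_\A$ oriented cycles. Let $\Hrd$ be its completed path algebra, with trivial paths $\eps_\alpha$ and arrow ideal $\rr$. Its non-trivial paths are precisely the non-trivial paths of $Q$ outside $I$. Therefore
\[
\A=\rr\oplus\bigoplus_{i\in Q_0}\kk e_i\ \subseteq\ \Hrd,\qquad e_i=\sum_{s(\alpha)=i}\eps_\alpha,\qquad \rad\A=\rr .
\]
Both rings are orders, with $x$ acting as the sum of all permitted cycles, one beginning with each arrow.

A cycle of length $l$ contributes to $\Hrd$ the ring of $l\times l$ matrices over $\Rx$ whose entries above the diagonal lie in $x\Rx$. The matrices in $\rr$ are those whose diagonal entries lie in $x\Rx$ as well. This order is hereditary \cite[\S39]{Re}, so each $\Hrd$-lattice is a direct sum of modules $\Hrd\eps_\alpha$.

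As $x\Hrd\subseteq\A$, the ring $\KK\otimes_\Rx\A=\KK\otimes_\Rx\Hrd$ is a product of $\pc_\A$ matrix algebras over $\KK$, and all $\A$-linear maps between $\Hrd$-lattices are $\Hrd$-linear. For any $\A$-lattice $N$, the submodule $\rr N$ of $\KK\otimes_\Rx N$ is a $\Hrd$-lattice.

Let $P_i=\A e_i$, let $S_i$ be its simple top, and let $L_\alpha=\A\alpha\cong\Hrd\eps_{\sigma(\alpha)}$. Right multiplication by $\alpha$ is a projective cover $P_{t(\alpha)}\to L_\alpha$. Inspecting paths, we find
\begin{equation}\label{eq:syz}
\rad P_i=\bigoplus_{s(\alpha)=i}L_\alpha,\qquad
\Omega L_\alpha=\begin{cases}L_{\phi(\alpha)}&\text{if }t(\alpha)\in Q_0^c,\\ 0&\text{if }t(\alpha)\in Q_0^t.\end{cases}
\end{equation}
Thus $\A$ is not hereditary if there is a crossing vertex, while $\A=\Hrd$ otherwise. If $m(j)=n(j)$, the corresponding $\phi$-orbit meets only transition vertices, so it exhausts the connected quiver $Q$. Hence, for any $j\in Q_0^t$,
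\begin{equation}\label{eq:hered}
m(j)=n(j)\iff Q_0^c=\emptyset\iff\A\text{ is hereditary}.
\end{equation}

\subsection{Simple modules at transition vertices}
Let $j\in Q_0^t$. By \eqref{eq:syz}, the minimal projective resolution of $S_j$ has length $\ell=\ell(j)$ and reads
\begin{equation}\label{eq:res}
0\to P_{\kappa(j)}\to P_{t(\beta_{\ell-1})}\to\dots\to P_{t(\beta_1)}\to P_j\to S_j\to0 .
\end{equation}
The vertices $t(\beta_1),\dots,t(\beta_{\ell-1})$ are crossing vertices. So for $i,j\in Q_0^t$ we have
\begin{equation}\label{eq:ext}
\Hom(S_j,S_i[r])\cong\begin{cases}\kk&\text{if $(i,r)=(j,0)$ or $(i,r)=(\kappa(j),\ell(j))$},\\0&\text{otherwise.}\end{cases}
\end{equation}

Put $e=\sum_{i\in Q_0^c}e_i$, and let $\Ucat=\Ucat_\A$ and $\Vcat=\Vcat_\A$ be as in the introduction. For a $\kappa$-orbit $O$ we define the \emph{block} $\Scat_O=\tria(S_j\mid j\in O)$. We also set
\[
\Scat=\Scat_\A=\tria(S_j\mid j\in Q_0^t)=\Vcat\cap\Dfd(\A).
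\]
The last equality follows by truncation and passage to composition factors. By \eqref{eq:res}, $\Scat$ is contained in $\perfd(\A)$.

\begin{lem}\label{lem:blocks}
The following statements hold, with orthogonals taken in $\Dcat_\A$.
\begin{enumerate}
\item $\Ucat={}^\perp\Scat$ and $\Vcat=\Ucat^\perp$.
\item There are no non-zero morphisms between different blocks, and $\Scat=\bigoplus_O\Scat_O$.
\item The Grothendieck group $K_0(\Scat_O)$ is free of rank $|O|$.
\item For any non-zero $X\in\Scat_O$ there are morphisms $X\to S_i[a]$ and $S_j[b]\to X$, with $i,j\in O$, which are non-zero on homology.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The dimension of $\Hom(X,S_j[r])$ is the multiplicity of $P_j$ in degree $r$ of the minimal model of $X$. This gives the first equality. For the second, note that $\Hom(\A e[r],Y)=eH_r(Y)$. Moreover, if $eY$ is acyclic and $U$ is a right-bounded complex in $\add\A e$, then the complex $\Hom_\A(U,Y)\cong\Hom_{e\A e}(eU,eY)$ is acyclic.

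(2) Orthogonality follows from \eqref{eq:ext}. Hence the direct sums of objects from the blocks form a triangulated subcategory, which contains the generators of $\Scat$.

(3) The classes of the $S_j$ with $j\in O$ generate the group. They are independent, as the additive functions $\sum_r(-1)^r\dim e_jH_r(-)$ show.

(4) Let $a$ be the lowest and $b$ the highest degree in which $X$ has homology. Compose the truncation maps $X\to H_a(X)[a]$ and $H_b(X)[b]\to X$ with the projection onto a simple quotient and the inclusion of a simple submodule, respectively.
\end{proof}

\section{The Nakayama functor and its factors}\label{sec:nak}

\subsection{The canonical bimodule}
Choose signs $u_\alpha=\pm1$ which are opposite for the two arrows leaving any crossing vertex, and put $u=\sum_\alpha u_\alpha\eps_\alpha\in\Hrd$. Then $u^2=1$, and $\xi(a)=uau$ defines an involution of $\A$ with
\[
\xi(e_i)=e_i,\qquad \xi(\alpha)=u_{\sigma(\alpha)}u_\alpha\,\alpha .
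\]
For a bimodule $M$, we write ${}_\xi M$ for $M$ with the left action twisted by $\xi$, and we set $\xi^*={}_\xi\A\otimes_\A-$. For $O\subseteq Q_0^t$ we consider the $\xi$-stable ideal
\[
J(O)=\rr\oplus\bigoplus_{i\notin O}\kk e_i,\qquad\text{and put }J=J(Q_0^t).
\]

The next statement is known from \cite[Theorem~9.7]{GIK} and \cite[Theorem~4.5]{IK}. Our computation imitates Rosenlicht's description of the dualizing sheaf of a nodal curve by residues.

\begin{prp}\label{prp:omega}
There is an isomorphism of bimodules $\omega\cong{}_\xi J$. In particular, $\nu P_i\cong P_i$ for $i\in Q_0^c$ and $\nu P_j\cong\rad P_j$ for $j\in Q_0^t$. The functor $\nu$ is an auto-equivalence of $\D(\Md\A)$.
\end{prp}

\begin{proof}
Let $\tr\colon\KK\otimes_\Rx\Hrd\to\KK$ be the sum of the matrix traces. The form $x^{-1}\tr(ab)$ is symmetric, associative and non-degenerate. It identifies $\omega$ with the bimodule of all $a\in\KK\otimes_\Rx\Hrd$ such that $\tr(a\A)\subseteq x\Rx$.

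The matrix description shows that $\tr(a\rr)\subseteq x\Rx$ if and only if $a\in\Hrd$. For $a\in\sum_\alpha a_\alpha\eps_\alpha+\rr$ with $a_\alpha\in\kk$, the condition $\tr(ae_i)\in x\Rx$ says that $\sum_{s(\alpha)=i}a_\alpha=0$. Therefore
\[
\omega\cong\rr\oplus\bigoplus_{i\in Q_0^c}\kk\,ue_i=uJ=Ju .
\]
Left multiplication by $u$ gives ${}_\xi J\cong\omega$. Right multiplication by $u$ gives isomorphisms of left modules $Je_i\cong\omega e_i=\nu P_i$, which proves the second claim.

We check the hypotheses of Theorem~\ref{thm:tilt}. By \eqref{eq:res}, the left module $\omega$ is perfect, and the thick subcategory it generates contains each $P_{\kappa(j)}$. So this subcategory is $\per\A$. By adjunction, $\Ext^r_\A(\omega,\omega)\cong\Ext^r_\Rx(\omega,\Rx)$, which vanishes for $r>0$. For $r=0$, right multiplication becomes the biduality isomorphism $\A\to\Hom_\Rx(\omega,\Rx)$.
\end{proof}

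\subsection{The action on homology}

\begin{prp}\label{prp:homology}
Let $X\in\Dcat_\A$, $r\in\Z$ and $j\in Q_0^t$.
\begin{enumerate}
\item There is a $\kk$-linear isomorphism $eH_r(X)\cong eH_r(\nu X)$.
\item For $X\in\Vcat$ there is a natural $\kk$-linear isomorphism
\[
e_jH_r(X)\cong e_{\kappa(j)}H_{r+\ell(j)-1}(\nu X).
\]
\item One has $\SD S_j\cong S_{\kappa(j)}[\ell(j)]$. So $S_j$ is $(m(j),n(j))$-Calabi--Yau.
\end{enumerate}
\end{prp}

\begin{proof}
For each vertex $i$ we have $e_iH_r(X)=\Hom(P_i[r],X)\cong\Hom(\nu P_i[r],\nu X)$. This gives (1), since $\nu P_i\cong P_i$ at crossing vertices.

By \eqref{eq:res} there is a morphism $\nu P_j\cong\rad P_j\to P_{\kappa(j)}[\ell(j)-1]$ whose cone lies in $\Ucat$. If $X\in\Vcat$, then $\nu X\in\Vcat=\Ucat^\perp$ by (1), and (2) follows.

By (1) and (2), the homology of $\nu S_j$ is one-dimensional, located at the vertex $\kappa(j)$ in degree $\ell(j)-1$. This proves (3).
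\end{proof}

\subsection{The factorization}
This subsection is not needed later, except for the assertion on exceptional cycles in Section~\ref{sec:exc}. Let $O_1,\dots,O_b$ be the $\kappa$-orbits, and put $\Tw_a=J(O_a)\lotimes-$.

\begin{thm}\label{thm:factor}
The functors $\xi^*,\Tw_1,\dots,\Tw_b$ are pairwise commuting auto-equivalences of $\D(\Md\A)$ and of $\Dcat_\A$, and
\[
\nu\cong\xi^*\circ\Tw_b\circ\dots\circ\Tw_1 .
\]
The modules $S_j$ with $j\in O_a$ form an exceptional cycle. The functor $\Tw_a$ is the dual twist along it, in the sense that for $X\in\Dcat_\A$ the coevaluation map fits into a triangle
\[
\Tw_aX\to X\to\bigoplus_{j\in O_a,\ r\in\Z}\Hom_\kk\bigl(\Hom(X,S_j[r]),S_j\bigr)[r]\to\Tw_aX[1].
\]
\end{thm}

\begin{proof}
Let $O$ and $O'$ be disjoint unions of $\kappa$-orbits with $O\cap O'=\emptyset$. The left module $\A/J(O)$ is the sum of the $S_j$ with $j\in O$. No vertex of $O'$ occurs in their resolutions \eqref{eq:res}, so $\A/J(O')\lotimes\A/J(O)=0$. It follows that $\Tor^\A_r(\A/J(O'),J(O))=0$ for $r>0$, and that the natural map $\A/J(O')\otimes_\A J(O)\to\A/J(O')$ is bijective. The long exact sequence for $J(O')\subseteq\A$ now gives an isomorphism of complexes of bimodules in the derived category
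\[
J(O')\lotimes J(O)\cong\ker\bigl(J(O)\to\A/J(O')\bigr)=J(O\cup O').
\]
Hence the $\Tw_a$ commute, and their product is $J\lotimes-$. They commute with $\xi^*$ because $J(O_a)$ is $\xi$-stable. Proposition~\ref{prp:omega} yields the factorization. Commuting functors whose product is an equivalence are themselves equivalences, and they preserve $\Dcat_\A$ by Lemma~\ref{lem:restrict}.

The assertion on exceptional cycles follows from Proposition~\ref{prp:homology}(3) and \eqref{eq:ext}. For minimal $X$, the complex $X/J(O_a)X$ has zero differential and is the third term displayed above. So the triangle comes from the inclusion $J(O_a)X\subseteq X$.
\end{proof}

\section{Invariance under derived equivalences}\label{sec:invar}

\subsection{Slopes of Calabi--Yau objects}

\begin{lem}\label{lem:slope}
Let $X\in\Dcat_\A$ be $(m,n)$-Calabi--Yau.
\begin{enumerate}
\item If $m\neq n$, then $X\in\Vcat$.
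\item If $\Hom(X,S_j[r])\neq0$ for some $j\in Q_0^t$ and $r\in\Z$, then $m\,n(j)=n\,m(j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=n\,m(j)-m\,n(j)$. By Proposition~\ref{prp:homology}, applying $\nu^n$ and $\SD^{n\,n(j)}$ gives, respectively,
\[
eH_r(X)\cong eH_{r-m+n}(X),\qquad \Hom(X,S_j[r])\cong\Hom(X,S_j[r+d])
\]
for all $r$. Both sequences of spaces vanish for $r\ll0$. So each of them vanishes identically if its period is non-zero.
\end{proof}

\begin{prp}\label{prp:CY}
Each $X\in\Ucat$ satisfies $\nu^2X\cong X$. If $\A$ is not hereditary, each $\nu$-periodic object lies in $\Ucat$. Each fractionally Calabi--Yau object lies in $\Ucat$ or $\Vcat$, and it lies in $\Vcat$ if it is not $\nu$-periodic.
\end{prp}

\begin{proof}
Since $Je=\A e$, the functor $\nu$ acts on $\Ucat$ as the involution $\xi^*$. A non-zero $\nu$-periodic object is $(n,n)$-Calabi--Yau for some $n>0$. If $\A$ is not hereditary, it lies in ${}^\perp\Scat=\Ucat$ by Lemma~\ref{lem:slope}(2) and \eqref{eq:hered}. If $\A$ is hereditary, then $\Vcat=\Dcat_\A$. Finally, an $(m,n)$-Calabi--Yau object which is not $\nu$-periodic has $m\ne n$, so Lemma~\ref{lem:slope}(1) applies.
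\end{proof}

\begin{rmk}\label{rmk:hered}
For hereditary $\A$ one has $e=0$ and $\Ucat=0$, whereas the simple modules are $\nu$-periodic. So this case has to be excluded from the second assertion.
\end{rmk}

\subsection{The singularity category}
The following description is part of \cite[Theorem~10.13]{GIK}, and its finite-dimensional analogue is due to Kalck \cite{Ka}. We use the method applied by Chen \cite{Ch} to algebras with radical square zero and by Wei \cite{We} to B\"ackstr\"om orders.

\begin{prp}\label{prp:dsg}
The modules $L_\alpha$, with $\alpha$ on a forbidden cycle, form a complete list of pairwise non-isomorphic indecomposable objects of $\Dsg(\A)$, and $L_\alpha[-1]\cong L_{\phi(\alpha)}$. Hence $\AG_2(\A)$ records the lengths of the shift orbits of indecomposable objects.
\end{prp}

\begin{proof}
Let $X$ be a minimal complex with bounded homology, and let $r\gg0$. In $\Dsg(\A)$ it is isomorphic to a shift of the module
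\[
N=\ker(X_r\to X_{r-1})=\ker(\rr X_r\to\rr X_{r-1}).
\]
This is a $\Hrd$-lattice, hence a sum of modules $L_\alpha$. By \eqref{eq:syz}, $L_\alpha$ is perfect unless $\alpha$ lies on a forbidden cycle, in which case $L_\alpha[-1]\cong L_{\phi(\alpha)}$ in $\Dsg(\A)$. So every object is a direct sum of listed ones.

Let $\alpha$ and $\beta$ lie on forbidden cycles. A morphism from $L_\alpha\cong\Hrd\eps_{\sigma(\alpha)}$ to $L_\beta\cong\Hrd\eps_{\sigma(\beta)}$ is right multiplication by some $c\in\eps_{\sigma(\alpha)}\Hrd\eps_{\sigma(\beta)}$. If $c\in\rr$, then $\Hrd c\subseteq P_{t(\beta)}$, and the morphism factors through $P_{t(\beta)}$. Thus $\underline{\Hom}_\A(L_\alpha,L_\beta)$ vanishes for $\alpha\neq\beta$. For $\alpha=\beta$ it is spanned by the identity, which is non-zero because $L_\alpha$ is not projective. By Theorem~\ref{thm:KV} and \eqref{eq:syz}, the space $\Hom_{\Dsg(\A)}(L_\alpha,L_\beta)$ has dimension $\delta_{\alpha\beta}$.
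\end{proof}

\subsection{Additive functions}
Let $G_\A$ be the group of all homomorphisms $\chi\colon K_0(\Db(\md\A))\to\Z$ which vanish on the objects of $\Dfd(\A)$.

\begin{prp}\label{prp:add}
The group $G_\A$ is free of rank $\pc_\A$. One has $\bc_\A=1$ if and only if some non-zero $\chi\in G_\A$ vanishes on $\Ucat\cap\per\A$.
\end{prp}

\begin{proof}
For $\chi\in G_\A$ put $f(\alpha)=\chi(L_\alpha)$. The function $f$ is $\sigma$-invariant, since $\rr L_\alpha\cong L_{\sigma(\alpha)}$ has finite codimension in $L_\alpha$. It determines $\chi$. Indeed, if $N$ is the quotient of a finitely generated module $M$ by its $\Rx$-torsion, then $\chi(M)=\chi(N)=\chi(\rr N)$, and $\rr N$ is a sum of modules $L_\alpha$. Every $\sigma$-invariant function $f$ occurs, because the multiplicities of the simple modules in $\KK\otimes_\Rx M$ give the indicator functions of the $\sigma$-orbits. This proves the first claim.

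The function $\chi$ vanishes on $\Ucat\cap\per\A$ if and only if $\chi(P_i)=0$ for all $i\in Q_0^c$. By \eqref{eq:syz}, this means that $f$ takes opposite values on the two arrows leaving any crossing vertex. As $Q$ is connected, $|f|$ is then constant. So the non-zero solutions $f$ are the non-zero multiples of bicolorings.
\end{proof}

\subsection{The invariance theorem}

\begin{thm}\label{thm:main}
Let $\A$ and $\A'$ be ring-indecomposable gentle orders, and let $\Phi\colon\D(\Md\A)\to\D(\Md\A')$ be an equivalence. Then $\Phi(\Ucat_\A)=\Ucat_{\A'}$ and $\Phi(\Vcat_\A)=\Vcat_{\A'}$, and
\[
\AG_1(\A)=\AG_1(\A'),\quad \AG_2(\A)=\AG_2(\A'),\quad \pc_\A=\pc_{\A'},\quad \bc_\A=\bc_{\A'} .
\]
\end{thm}

\begin{proof}
We use Lemma~\ref{lem:restrict} throughout, and mark data attached to $\A'$ with a prime. Lemma~\ref{lem:commute} and Proposition~\ref{prp:homology}(3) show that $\Phi S_j$ is $(m(j),n(j))$-Calabi--Yau for each $j\in Q_0^t$. The analogous statement holds for $\Phi^{-1}$.

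\smallskip
\emph{Invariants of second type.}
The functor $\Phi$ induces an equivalence of singularity categories. So $\AG_2(\A)=\AG_2(\A')$ by Proposition~\ref{prp:dsg}.

\smallskip
\emph{Aisles and coaisles.}
We claim that $\Phi(\Scat)\subseteq\Scat'$. If $\A$ is not hereditary, then $m(j)\neq n(j)$ for all $j\in Q_0^t$ by \eqref{eq:hered}. Lemma~\ref{lem:slope}(1) gives $\Phi S_j\in\Vcat'\cap\Dfd(\A')=\Scat'$.

Suppose that $\A$ is hereditary. Then $\AG_2(\A')=\AG_2(\A)$ is empty, so $Q'$ has a transition vertex $j'$. The non-zero object $\Phi^{-1}S_{j'}$ has a non-zero morphism to a shift of a simple module $S_j$. Here $j\in Q_0^t$ and $m(j)=n(j)$, so Lemma~\ref{lem:slope}(2) gives $m(j')=n(j')$. Thus $\A'$ is hereditary, and $\Scat'=\Dfd(\A')$ contains $\Phi(\Scat)$.

By symmetry, $\Phi(\Scat)=\Scat'$. Lemma~\ref{lem:blocks}(1) now yields $\Phi(\Ucat)=\Ucat'$ and $\Phi(\Vcat)=\Vcat'$.

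\smallskip
\emph{Invariants of first type.}
Each $\Phi S_j$ with $j\in Q_0^t$ is indecomposable, so it lies in a single block of $\Scat'$. By \eqref{eq:ext}, the object $\Phi S_{\kappa(j)}$ lies in the same block. Hence $\Phi$ maps each block into a block, and so does $\Phi^{-1}$. We obtain a bijection $O\mapsto O'$ of $\kappa$-orbits with $\Phi(\Scat_O)=\Scat'_{O'}$.

Let $(m,n)$ and $(m',n')$ be the AG-invariants of $O$ and $O'$. Lemma~\ref{lem:blocks}(3) gives $n=n'$. For $j\in O$, the $(m,n)$-Calabi--Yau object $\Phi S_j$ has a non-zero morphism to a shift of some $S_{j'}$ with $j'\in O'$, by Lemma~\ref{lem:blocks}(4). Lemma~\ref{lem:slope}(2) gives $mn'=nm'$, and so $m=m'$.

\smallskip
\emph{Permitted cycles and bicolorability.}
The functor $\Phi$ identifies $G_\A$ with $G_{\A'}$, and $\Ucat\cap\per\A$ with $\Ucat'\cap\per\A'$. The last two equalities follow from Proposition~\ref{prp:add}.
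\end{proof}

\begin{rmk}
The Cartan matrix computation in \cite{Gn} involves a variant of $\bc_\A$, which equals $1$ if there is a bicoloring and no transition vertex, and $0$ otherwise. The two parameters differ, for instance, for $\A=\kk[[x]]$. The variant is determined by $\bc_\A$ and $\AG_1(\A)$, so Theorem~\ref{thm:main} covers it as well.
\end{rmk}

\section{Exceptional cycles}\label{sec:exc}

It remains to prove the second part of Theorem~\ref{thm:B}. By the \emph{rank} of a morphism in $\Dfd(\A)$ we mean the rank of the linear map it induces on total homology. By Proposition~\ref{prp:homology}(2), the functor $\SD$ preserves the ranks of morphisms in $\Scat$.

\begin{prp}\label{prp:exc}
An object $X$ belongs to an exceptional cycle if and only if one of the following holds.
\begin{enumerate}
\item $X$ is isomorphic to a shift of $S_j$ for some $j\in Q_0^t$.
\item $X\in\Ucat$, and $X$ is $1$-spherical or belongs to an exceptional $2$-cycle.
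\end{enumerate}
\end{prp}

\begin{proof}
The objects in (1) belong to exceptional cycles by Theorem~\ref{thm:factor}, and those in (2) by definition. Conversely, let $X$ belong to an exceptional $n$-cycle. After rotating the cycle, we may take $X$ to be its first member. Let $W$ be the two-dimensional space of Definition~\ref{dfn:exc}. We have $\SD^nX\cong X[m]$ for some $m$, so $X$ lies in $\Ucat$ or $\Vcat$ by Proposition~\ref{prp:CY}.

Suppose that $X\in\Ucat$. Then $\SD^2X\cong X[2]$, and $\Hom(X,\SD X)\neq0$ by Lemma~\ref{lem:serre}. If $n\geq3$, each of $q=0,1,2$ contributes to $W$, which is impossible. If $n=1$, then $X[2m]\cong X[2]$ and so $m=1$. Thus (2) holds.

Suppose that $X\in\Vcat$, so that $X\in\Scat$. Let $d>0$ be the dimension of its total homology. As $\SD^nX\cong X[m]$, any morphism $X\to\SD^qX[r]$ with $q\ge0$ may be viewed as an element of one of the summands of $W$, without changing its rank. The identity has rank $d$. We construct two more such elements.
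\begin{itemize}
\item \emph{A non-zero morphism $g$ of rank $0$.} Choose a finite sum $F$ of shifts of $\A$ and a morphism $F\to X$ which is surjective on homology. The morphism $h$ from $X$ to its cone is zero on homology. We have $h\neq0$, since otherwise $X$ would be a summand of $F$, whose homology is torsion-free. Lemma~\ref{lem:serre} provides a non-zero $g\colon X\to\SD X$ which factors through $h$.
\item \emph{A morphism $f$ of rank $1$.} Apply Lemma~\ref{lem:blocks}(4) to a non-zero summand of $X$ lying in one block. We get morphisms $\pi\colon X\to S_i[a]$ and $\iota\colon S_j[b]\to X$ of rank $1$, with $i$ and $j$ in the same $\kappa$-orbit. Choose $q\geq0$ and $r$ with $\SD^qS_j[b+r]\cong S_i[a]$. On homology, $\pi$ is surjective and $\SD^q(\iota)[r]$ is injective. So their composite $f\colon X\to\SD^qX[r]$ has rank $1$.
\end{itemize}
The elements $\id_X$ and $g$ are linearly independent, so they span $W$. Hence every element of a summand of $W$ has rank $0$ or $d$. The existence of $f$ forces $d=1$, and (1) holds.
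\end{proof}

\end{document}
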